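\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dx}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[The critical curve of the Symbiotic Branching Model]{The critical curve for coexistence in the positively correlated Symbiotic Branching Model}
\author{Claude}
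\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Symbiotic Branching Model on $\Z^d$, $d\ge3$, with correlation $\rho$. Gl\"ode and Mytnik showed that for $\rho=1$ the critical branching rate for coexistence is the survival threshold $b_*$ of the Parabolic Anderson Model. Ji and Xiong found a finite critical rate $b_c(\rho)$ whenever $\rho>\rho_d=\cos(2\pi/(d+2))$. We prove that $b_c(\rho)$ is of exact order $\log(1/(\rho-\rho_d))$, that it is continuous and strictly decreasing, and that it tends to $b_*$ as $\rho\uparrow1$, with an explicit error. The same curve governs summable and flat initial conditions.
\end{abstract}
\maketitle

\section{Introduction and Results}

\subsection{Symbiotic Branching Dynamics}
The Symbiotic Branching Model (SBM) of Etheridge and Fleischmann \cite{EF04} describes two populations that migrate on $\Z^d$ and reproduce only where both are present. Their masses solve
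\begin{equation}\label{SBM}
\begin{aligned}
\dx u_t(x)&=\Delta u_t(x)\,\dx t+\sqrt{bu_t(x)v_t(x)}\,\dx W^u_t(x),\\
\dx v_t(x)&=\Delta v_t(x)\,\dx t+\sqrt{bu_t(x)v_t(x)}\,\dx W^v_t(x).
\end{aligned}
\end{equation}
Here $b$ is the branching rate. The two Brownian motions at a site have correlation $\rho$, and different sites carry independent pairs. For $\rho=1$ and $u_0=v_0$ this is the Parabolic Anderson Model (PAM).

The basic question is whether both populations can persist. For $-1<\rho\le0$ they can if and only if $d\ge3$ \cite{DP98,DM13}, and for $0<\rho<1$ they cannot if $d\le2$ \cite{BDE11}. In the remaining regime the rate $b$ matters. Gl\"ode and Mytnik \cite{GM22} found the critical rate for $\rho=1$ and asked about $0<\rho<1$; see also \cite[Conjecture 3.13]{DM12}. Ji and Xiong \cite{JX26} showed that a finite critical rate exists for large correlations and not for small ones. Our aim is to describe how this rate depends on $\rho$.

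After the definitions and the earlier results, we state our theorems in Section~\ref{s:main}. Section~\ref{s:rate} develops the comparison tools and describes the critical rate by moments. Section~\ref{s:corr} compares different correlations. Section~\ref{s:log} proves the logarithmic law.

\subsection{Definitions}
Throughout, $d\ge3$ and $\rho>0$. The operator $\Delta$ generates the rate one simple random walk, with semigroup $P_t$ and kernel $p_t(x)=p_t(0,x)$. We write $\la f,g\ra=\sum_xf(x)g(x)$, $\bar f=\la f,\one\ra$ and $f(A)=\sum_{x\in A}f(x)$, and use the same notation for pairs $Z=(u,v)$. For nonnegative initial states of subexponential growth, \eqref{SBM} has a solution which is unique in law and strong Markov \cite{EF04,BDE11,GM22}.

We call $Z_0$ \emph{summable} if $0<\bar u_0,\bar v_0<\infty$. We call it \emph{flat}, and write $Z_0=\bth$, if it equals a constant $\theta\in(0,\infty)^2$.

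\begin{definition}[coexistence, as in \cite{GM22}]
For summable $Z_0$, coexistence is possible if the limits of the martingales $\bar u_t,\bar v_t$ satisfy $\P(\bar u_\infty\bar v_\infty>0)>0$, and impossible otherwise. For flat $Z_0$, it is possible if every weak limit point $Z_\infty$ has $\P(u_\infty(x)v_\infty(y)>0)>0$ for some $x,y$. It is impossible if this probability vanishes for all limit points and all $x,y$.
\end{definition}

We put
\[
q_d=1+\frac2d,\qquad \rho_d=\cos\frac{2\pi}{d+2},\qquad \alpha=\alpha(\rho)=\frac{\pi}{\arccos(-\rho)}.
\]
The number $\alpha$ is the critical moment exponent of \cite{BDE11}. Note that $\alpha(\rho)<q_d$ exactly when $\rho>\rho_d$.

\subsection{Longtime behavior: earlier results}
\begin{theorem}[$\rho=1$, \cite{GDH07,GM22}]\label{t:GM}
There is $b_*\in(0,\infty)$, the survival threshold of the PAM, such that for $\rho=1$ and summable or flat $Z_0$, coexistence is possible if $b<b_*$ and impossible if $b>b_*$.
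\end{theorem}

\begin{theorem}[$\rho<1$, {\cite[Theorem 1.2]{JX26}}]\label{t:JX}
Let $Z_0$ be summable. If $\rho<\rho_d$, coexistence is possible for every $b$. If $\rho_d<\rho<1$, there is $b_c(\rho)\in(0,\infty)$, independent of $Z_0$, such that coexistence is possible for $b<b_c(\rho)$ and impossible for $b>b_c(\rho)$. Moreover, $\liminf_{\rho\uparrow1}b_c(\rho)\ge b_*$.
\end{theorem}

\subsection{Our Main Result}\label{s:main}
\begin{theorem}[Longtime behavior]\label{t:rate}
For $\rho\in(\rho_d,1]$ there is $b_c(\rho)\in(0,\infty)$, with $b_c(1)=b_*$, such that for every summable or flat $Z_0$, coexistence is possible if $b<b_c(\rho)$ and impossible if $b>b_c(\rho)$.
\end{theorem}

Only the flat case with $\rho<1$ is new here. We give a proof for all $\rho<1$ which does not use Theorem~\ref{t:JX}, because we need to describe $b_c$ by moments. Our main result is the following.

\begin{theorem}[The critical curve]\label{t:main}\leavevmode
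\begin{enumerate}[(i)]
\item There are $c,C\in(0,\infty)$, depending only on $d$, such that
\[
c\log\frac1{\rho-\rho_d}\le b_c(\rho)\le C\log\frac1{\rho-\rho_d}\qquad\text{for all }\rho\in(\rho_d,1].
\]
\item For $\rho\in(\rho_d,1)$,
\[
\frac{2b_*}{1+\rho}\le b_c(\rho)\le\frac{2b_*}{1+\rho}\Bigl(1+\frac{6}{\cos^2(\pi q_d/2\alpha)}\Bigl(\frac{1-\rho}2\Bigr)^{\frac12+\frac1d}\Bigr).
\]
In particular, $b_c(\rho)\to b_*$ as $\rho\uparrow1$.
\item The function $(1+\rho)b_c(\rho)$ is non-increasing, and it is locally Lipschitz on $(\rho_d,1)$. Hence $b_c$ is a decreasing homeomorphism from $(\rho_d,1]$ onto $[b_*,\infty)$.
\end{enumerate}
\end{theorem}

Part (ii) gives the convergence predicted in \cite{DM13}, of which \cite{JX26} proves one half. Part (i) shows that the transition is very abrupt: at a large rate $b$, the correlations above $\rho_d$ that allow coexistence form an interval of length between $e^{-Cb}$ and $e^{-cb}$. Both bounds in (i) are proved by an induction in which each step adds a constant to $b$ and raises the relevant time scale to a fixed power.

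We do not determine the leading constant in (i), and we do not expect the exponent $\frac12+\frac1d$ in (ii) to be optimal. The case $b=b_c(\rho)$ is not discussed.

Our comparison tool combines the self-duality of \cite{M98,EF04} with the interpolation of generators used in \cite{CFG96,GM22}. The harmonic function $h$ below also appears in \cite{DM12,JX26}. Sections~\ref{s:poss} and \ref{s:imposs} adapt ideas from directed polymers: the Green function argument of Carmona and Hu \cite{CH06}, and the analysis of the exponent $1+2/d$ by Junk \cite{J22} and by Junk and Lacoin \cite{JL24,JL25}.

\section{Proof of Theorem \ref{t:rate}: The Critical Rate}\label{s:rate}

\subsection{Preparations}
We use the following standard facts about the walk. For $1\le q\le2$, $\|p_t\|_q^q\asymp(1+t)^{-(q-1)d/2}$. For $t\ge1$, $p_t(x)\le Ct^{-d/2}$, with a matching lower bound if $|x|\le2\sqrt t$, and $\|p_t(\cdot-x)-p_t\|_1\le C|x|t^{-1/2}$. For $t\le4R$, $\sum_{|x|\ge R}p_t(x)\le Ce^{-cR}$.

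For $z=(u,v)\in\R_+^2$ put
\[
\xi=|z|=u+v,\qquad\eta=u-v,\qquad\zeta=\xi+\ii\kappa\eta,\qquad\kappa=\sqrt{\frac{1+\rho}{1-\rho}}.
\]
Then $\zeta$ ranges over the wedge $|\arg\zeta|\le\vartheta$, where $\vartheta=\arctan\kappa=\pi/(2\alpha)$. If $\rho=1$, we consider only states with $u=v$, and take $\kappa=0$. We write $\E_Z$ when the initial state is the pair $Z$, and $\E_g$ when it is $(g/2,g/2)$. Multiplying a solution by a constant gives a solution with the same parameters.

For $g\ge0$ with $\la\xi_0,P_tg\ra<\infty$, the pair $M_s=\la Z_s,P_{t-s}g\ra$, $s\le t$, is a martingale. We call it a \emph{Green martingale}. Since $\dx[|M|]\le b|M|^2\dx s$,
\begin{equation}\label{e:mom}
\|\la\xi_t,g\ra\|_{L^n}\le e^{nbt}\la\xi_0,P_tg\ra,\qquad n\ge1.
\end{equation}
At each site, $\dx[\xi]=2(1+\rho)buv\,\dx t$, $\dx[\eta]=2(1-\rho)buv\,\dx t$ and $[\xi,\eta]=0$. So for $\rho<1$ we have $[\zeta(M),\zeta(M')]=0$ for any two Green martingales. Holomorphic functions of such processes are therefore local martingales. Those used below are true martingales by \eqref{e:mom}.

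Let $\Phi(z)=\Phi_a(z)=(a+z)^q/(q(q-1))$, where $a\ge0$ and $q\in(1,2]$. For $\rho=1$ we also allow $q=\frac12$. For $x>0$ and $|y|\le\kappa x$,
\begin{equation}\label{e:pos}
\frac{\Phi''(x)}{1+\kappa^2}\le\Re\Phi''(x+\ii y)\le\Phi''(x),\qquad \Re\Phi(x+\ii y)\le\Phi(x).
\end{equation}
The last inequality holds because its left side is even and concave in $y$. Define
\[
\Pi(Z,\tilde Z)=\la\xi,\tilde\xi\ra+\ii\kappa\la\eta,\tilde\eta\ra,\qquad\Gamma_\rho(Z)=(1+\rho)\xi^2-\kappa^2(1-\rho)\eta^2 .
\]
If $\kappa$ is the value belonging to $\rho$, then $\Gamma_\rho(Z)=4(1+\rho)uv$.

\begin{proposition}[interpolation]\label{p:int}
Let $Z$ be a finite sum of independent SBMs $Z^k$ with correlation $\rho$ and rates $b_k\ge0$, and put $\sigma=\sum_kb_ku^kv^k$. Let $\tilde Z$ be an independent process of the same kind, with correlation $\tilde\rho$. Assume that $\la\xi_0,P_t\tilde\xi_0\ra<\infty$ for all $t$. Then, with any $\kappa\ge0$ in $\Pi$ and $\Gamma$,
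\begin{multline*}
\E\Phi(\Pi(Z_t,\tilde Z_0))-\E\Phi(\Pi(Z_0,\tilde Z_t))\\
=\int_0^t\E\Bigl[\Phi''(\Pi(Z_s,\tilde Z_{t-s}))\bigl(\la\sigma_s,\Gamma_\rho(\tilde Z_{t-s})\ra-\la\tilde\sigma_{t-s},\Gamma_{\tilde\rho}(Z_s)\ra\bigr)\Bigr]\dx s.
\end{multline*}
\end{proposition}

\begin{proof}
Let $a>0$ and $f(s,s')=\E\Phi(\Pi(Z_s,\tilde Z_{s'}))$. It\^o's formula gives
\[
\partial_sf=\E\bigl[\Phi'(\Pi)\,\Pi(\Delta Z_s,\tilde Z_{s'})+\Phi''(\Pi)\la\sigma_s,\Gamma_\rho(\tilde Z_{s'})\ra\bigr],
\]
and the symmetric formula for $\partial_{s'}f$. We have $\la|\Delta\xi|,\tilde\xi\ra\le C\la P_1\xi,\tilde\xi\ra$ and $|\la\sigma,\Gamma_\rho(\tilde Z)\ra|\le C\la\xi,\tilde\xi\ra^2$. By \eqref{e:mom}, all terms are therefore integrable and both derivatives are continuous. Integrate the derivative of $f(s,t-s)$; the terms containing $\Delta$ cancel. The case $a=0$ follows by dominated convergence.
\end{proof}

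Put $\cE^a_t(Z,g)=\E_Z\Phi_a(\la\xi_t,g\ra)-\Phi_a(\la\xi,P_tg\ra)$.

\begin{corollary}[comparison]\label{c:comp}
Let $\tilde Z$ be an SBM started from $(g/2,g/2)$. In (a)--(c) it has the same parameters as $Z$.
\begin{enumerate}[(a)]
\item $\E_Z\Phi(\la\xi_t,g\ra)=\E\Re\Phi(\Pi(Z,\tilde Z_t))\le\E\Phi(\la\xi,\tilde\xi_t\ra)$.
\item If $Z^k$ are finitely many independent SBMs with correlation $\rho$, rates $b_k\le b$ and $\sum_kZ_0^k=Z$, then $\E_Z\Phi(\la\xi_t,g\ra)\ge\E\Phi(\sum_k\la\xi^k_t,g\ra)$.
\item We have
\[
\cE^a_t(Z,g)=4(1+\rho)b\int_0^t\E\bigl[\Re\Phi''(\Pi(P_sZ,\tilde Z_{t-s}))\la P_su\,P_sv,\tilde u_{t-s}\tilde v_{t-s}\ra\bigr]\dx s.
\]
In particular, $\E_Z\Phi(\la\xi_{t+\ell},g\ra)\ge\E_{P_\ell Z}\Phi(\la\xi_t,g\ra)$ for $\ell\ge0$.
\item Let $Z_0=(f/2,f/2)$, and let $\tilde Z$ have parameters $\tilde\rho\le\rho$ and $\tilde b$. Put $\beta=(1+\rho)b$, $\tilde\beta=(1+\tilde\rho)\tilde b$ and $\mu=\frac{2(\rho-\tilde\rho)}{(1+\rho)(1-\tilde\rho)}$, with $\mu=0$ if $\rho=\tilde\rho$. Then, with $\kappa=\kappa(\tilde\rho)$,
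\begin{multline*}
\E\Phi(\la\xi_t,g\ra)-\E\Phi(\la f,\tilde\xi_t\ra)\\=\int_0^t\E\Bigl[\Re\Phi''(\Pi(Z_s,\tilde Z_{t-s}))\bigl\la u_sv_s,\,\beta\mu\tilde\eta_{t-s}^2+4(\beta-\tilde\beta)\tilde u_{t-s}\tilde v_{t-s}\bigr\ra\Bigr]\dx s.
\end{multline*}
\end{enumerate}
\end{corollary}

\begin{proof}
Take real parts in Proposition~\ref{p:int} and use \eqref{e:pos}. In (a) the integrand vanishes. In (b) it is non-positive, since $\sum b_ku^kv^k\le b(\sum u^k)(\sum v^k)$; now use (a). For (c), give $Z$ the rate $0$ and use (a). The last claim of (c) follows by discarding $s<\ell$. For (d), note that $\Gamma_\rho(\tilde Z)=(1+\rho)(4\tilde u\tilde v+\mu\tilde\eta^2)$.
\end{proof}

For $q\in[1,2]$ let $m_q(t)=\E_{\delta_0}\bar\xi_t^q$ and $m_q=\sup_tm_q(t)$. A superscript will indicate the rate. By (a) and Jensen's inequality,
\begin{equation}\label{e:sub}
\E_{\one}\xi_t(0)^q=m_q(t),\qquad\E_Z\bar\xi_t^q\le\bar\xi^qm_q(t),\qquad\E_{\bth}\xi_t(0)^q\le|\theta|^qm_q(t).
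\end{equation}
So $m_q(t)$ is submultiplicative in $t$, and $\gamma(q)=\lim_{t\to\infty} t^{-1}\log m_q(t)$ exists. It is finite, convex and non-decreasing in $q$, with $\gamma(1)=0$. By (d), $m_q(t)$ is non-decreasing in $\beta$, and in $\rho$ at fixed $\beta$. We define
\[
b_c(\rho)=\sup\{b\ge0:\gamma(q_d)=0\}.
\]
That $0<b_c(\rho)<\infty$ for $\rho>\rho_d$ will follow in Section~\ref{s:corr}.

For $\rho<1$ and $q\in(1,2]$ we also need
\[
H_q=\Re\zeta^q,\qquad\omega_q=(1+\kappa^2)^{q/2}\cos(q\vartheta),\qquad R_q=H_q-\omega_q\xi^q .
\]
The number $\omega_q$ has the sign and the order of $\alpha-q$. We set $h=H_\alpha=R_\alpha$. The function $f(y)=\Re(1+\ii\kappa y)^q$ is even and uniformly concave on $[-1,1]$, with $f(1)=\omega_q$. Hence $H_q\le\xi^q$ and
\begin{equation}\label{e:R}
R_q\asymp uv\xi^{q-2}\asymp(u\wedge v)\xi^{q-1},
\end{equation}
locally uniformly in $(\rho,q)$. Since $H_q(M)$ is a martingale for each Green martingale $M$,
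\[
F_q(t):=\E_{\one}R_q(Z_t(0))=\E_{\delta_0}R_q(\bar Z_t)=1-\omega_qm_q(t).
\]
For $q<\alpha$ it follows that $m_q\le1/\omega_q$, and that $F_q$ is non-increasing and at most $1$. Finally,
\begin{equation}\label{e:flat}
\E_{\bth}R_q(Z_t(0))\le CR_q(\theta)F_q(t),
\end{equation}
with $C$ independent of $b$. Indeed, by (a) the left side equals
\[
\E_{\delta_0}\bigl[H_q(\theta)H_q(\bar Z_t)-\omega_q\Re\Pi(\bth,Z_t)^q\bigr].
\]
The smooth function $f(y)f(y')-f(1)f(yy')$ vanishes on the boundary of $[-1,1]^2$, so it is at most $C(1-y^2)(1-y'^2)$. This gives \eqref{e:flat}.

\subsection{Coexistence possible}\label{s:poss}
In the rest of this section, constants may depend on $\rho$, $b$ and the exponents. Let $G=\int_0^\infty p_{2t}\,\dx t$, so that $2\Delta G=-\delta_0$.

\begin{proposition}[bounded moments]\label{p:bdd}
If $b<b_c(\rho)$, then $m_q<\infty$ for all $q\in(1,q_d)$.
\end{proposition}

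\begin{proof}
Increasing $b$ slightly, we may assume that $\rho bG(0)\ne1$. Start from $\delta_0$ and let $J_t=\la u_t,G*v_t\ra$. By It\^o's formula,
\[
J_t-(\rho bG(0)-1)\int_0^t\la u_s,v_s\ra\,\dx s
\]
is a martingale. The integral is a constant multiple of $[\bar\xi]_t$. If $\rho bG(0)<1$, this gives $m_2<\infty$.

Otherwise $\E[\bar\xi]_\tau\le C\E J_\tau$ for all bounded stopping times $\tau$. Lenglart's inequality \cite[Proposition IV.4.7]{RY99} turns this into $\E[\bar\xi]_t^{q/2}\le C\E\sup_{s\le t}J_s^{q/2}$. Put
\[
X_t=\sup_{s\le t}\bar\xi_s,\qquad W=\sup_{s,\ell,x}P_\ell u_s(x)\wedge P_\ell v_s(x).
\]
Then
\[
J_s=\int_0^\infty\la P_\ell u_s,P_\ell v_s\ra\,\dx\ell\le\bar\xi_s\int_0^\infty W\wedge(C\bar\xi_s\ell^{-d/2})\,\dx\ell\le C\bar\xi_s^{\,q_d}W^{2-q_d}.
\]
The Burkholder--Davis--Gundy and Young inequalities now give $\E X_t^q\le C(1+\E W^q)$, uniformly in $t$.

It remains to bound $W$. Let $\tau$ be the first time $s$ at which $P_\ell u_s(x)\wedge P_\ell v_s(x)\ge A$ for some $x$ and some $\ell\le L$. At time $\tau$ apply Corollary~\ref{c:comp}(c), and then (b) with $Z_0^1=(A\delta_x,A\delta_x)$. We get
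\[
m_{q_d}(t+2L)\ge\P(\tau\le L)(2A)^{q_d}m_{q_d}(t).
\]
Since $\gamma(q_d)=0$, this forces $\P(\tau\le L)\le(2A)^{-q_d}$. Letting $L\to\infty$ gives $\P(W>A)\le(2A)^{-q_d}$, so $\E W^q<\infty$.
\end{proof}

Let $b<b_c(\rho)$. If $\rho=1$, the total mass of the PAM is uniformly integrable, so the PAM survives. If $\rho_d<\rho<1$, choose $q\in(\alpha,q_d)$. By \eqref{e:sub}, the variables $h(\bar Z_t)$ in the summable case, and $h(Z_t(0))$ in the flat case, are uniformly integrable. Their means are constant and positive. Since $h$ vanishes on the axes, coexistence is possible.

\subsection{Coexistence impossible}\label{s:imposs}

\begin{proposition}[local separation]\label{p:sep}
Let $b>b_c(\rho)$. Fix $q\in(1,\alpha)$ if $\rho<1$, and $q=\frac12$ if $\rho=1$. Then $D(t):=\E_{\one}[(u_tv_t\xi_t^{q-2})(0)]\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: large masses in logarithmic time.} We have $\gamma(q_d)>0$. By convexity there is $r_1\in(1,q_d)$ at which $\gamma$ is positive and differentiable. Necessarily $r_1>q$ and $\gamma'(r_1)>0$. Fix $r\in(r_1,q_d)$.

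Under $\P_{\delta_0}$ biased by $\bar\xi_t^{r_1}$, Chebyshev's inequality shows that $t^{-1}\log\bar\xi_t\to\gamma'(r_1)$ in probability. Undoing the bias, for every large $A$ we find $t(A)\le C\log A$ with
\begin{equation}\label{e:burst}
\P_{\delta_0}(\bar\xi_{t(A)}\ge A)\ge A^{-r}.
\end{equation}

Put $K=(1-(r-1)d/2)/r>0$. Let $T$ be large, $\ell=(\log T)^2$ and $g=p_s$, where $T\le s\le2T-\ell$. Fix a state $Z\neq0$ and put $B=\la\xi,P_\ell g\ra$.

\emph{Step 2: splitting into sites.} Apply Corollary~\ref{c:comp}(b), with an independent SBM started from $Z(x)\delta_x$ for each $|x|\le\sqrt T$, and rate $0$ for the remainder. Let $Y_x$ be the contribution of the $x$-th piece when tested against $g$ at time $\ell$. The function
\[
a\mapsto\E\Phi_0(a+Y_x)-\Phi_0(a+\E Y_x)
\]
is convex and non-increasing, because $\Phi_0''$ is. Replace $\E Y_x$ by $Y_x$ one site at a time, and use Jensen's inequality. This gives the first bound in
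\[
\cE^0_\ell(Z,g)\ge\sum_{|x|\le\sqrt T}\cE^B_\ell(Z(x)\delta_x,g)\ge c\sum_{|x|\le\sqrt T}\frac{uv}{\xi^2}(x)\,\cE^B_\ell(Z^x,g),
\]
where $Z^x=\frac12\xi(x)(\delta_x,\delta_x)$. The second bound follows from Corollary~\ref{c:comp}(c) and \eqref{e:pos}.

\emph{Step 3: one site.} Suppose that $w=\xi(x)\ge T^{-K}B$. Let $A=C_1BT^{d/2}/w$, with $C_1$ large. Since $B\ge cwT^{-d/2}$, the bound \eqref{e:burst} applies. Since $A\le C_1T^{d/2+K}$, we have $t=t(A)\le\ell$.

Run the SBM from $Z^x$ for time $t$. The expected fraction of mass at distance more than $\sqrt T$ from $x$ is smaller than any power of $1/T$. So $Y=\la\xi_t,P_{\ell-t}g\ra$ is at least $cwT^{-d/2}A\ge2B$ with probability at least $A^{-r}/2$. On the other hand, $\E Y\le B$. By Jensen's inequality and Taylor's formula,
\[
\cE^B_\ell(Z^x,g)\ge\E\Phi_B(Y)-\Phi_B(\E Y)\ge cB^qA^{-r}\ge cT^{-rd/2-K(r-q)}w^q.
\]

\emph{Step 4: summation.} Start from $\one$ and let $B_t=\la\xi_t,p_{2T-t}\ra$. Both $\E B_t^q$ and $|\E\Phi_0(B_t)|$ are bounded uniformly in $t$ and $T$. Apply Steps 2 and 3 to the increments of $\E\Phi_0(B_t)$ over consecutive intervals of length $\ell$ in $[0,T]$. The event $\xi_t(x)<T^{-K}B_t$ contributes at most $CT^{-Kq}$ to $D(t)$. Therefore
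\[
C\ge\frac T\ell\,T^{d/2}\,T^{-rd/2-K(r-q)}\Bigl(\inf_{t\le T}D(t)-CT^{-Kq}\Bigr),
\]
and so $\inf_{t\le T}D(t)\le C\ell T^{-Kq}$. Finally, $D$ is comparable to a non-increasing function: $F_q(t)$ if $\rho<1$, and $\E_{\delta_0}\bar\xi_t^{1/2}$ if $\rho=1$.
\end{proof}

For $\rho=1$ the proposition says that the PAM dies out. Thus $b_c(1)=b_*$, and this case of Theorem~\ref{t:rate} is Theorem~\ref{t:GM}.

Let $\rho<1$, so that $F_q(t)\to0$, and let $Z_0$ be flat. By \eqref{e:flat}, $u_t(0)\wedge v_t(0)\to0$ in probability. Fix $x$ and $\ell$, and put $M_s=P_{t-s}Z_s(x)$. Since $|M_s|\ge p_{t-s}(x-y)\xi_s(y)$ for each $y$,
\[
\E\int_{t-\ell}^t|M_s|^{q-2}\,\dx[|M|]_s\le C\ell F_q(t-\ell)\to0.
\]
As $\sup_s|M_s|$ is tight, it follows that $Z_t(x)-P_\ell Z_{t-\ell}(x)\to0$ in probability. Moreover, $P_\ell Z_{t-\ell}(x)-P_\ell Z_{t-\ell}(0)$ has $L^1$-norm at most $C|x|\ell^{-1/2}$. Hence $Z_t(x)-Z_t(0)\to0$ in probability, and coexistence is impossible.

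Now let $Z$ be summable, and let $\tilde Z$ start from $\one$. The limits just proved for $\tilde Z$ hold in $L^q$, because $m_{q'}<\infty$ for $q<q'<\alpha$. So, with $\pm$ the sign of $\tilde\eta_t(0)$,
\[
\Pi(Z,\tilde Z_t)-\tilde\xi_t(0)(\bar\xi\pm\ii\kappa\bar\eta)\to0\quad\text{in }L^q.
\]
By Corollary~\ref{c:comp}(a), $\omega_q\E_Z\bar\xi_t^q\to\omega_qm_qH_q(\bar Z)=H_q(\bar Z)$. This says that $\E_ZR_q(\bar Z_t)\to0$, so coexistence is impossible. \qed

\section{Proof of Theorem \ref{t:main}(ii),(iii): Varying the Correlation}\label{s:corr}

The two terms in Corollary~\ref{c:comp}(d) can be compared directly.

\begin{lemma}[imbalance]\label{l:imb}
Let $\rho<1$ and $q\in(\alpha,2]$. Let $\phi\ge0$ be summable with $\phi(x)>0$, and put $S=\la\phi,\xi_t\ra$. Then
\[
\E_{\one}[\eta_t(x)^2S^{q-2}]\le\Lambda\,\E_{\one}[u_t(x)v_t(x)S^{q-2}],\qquad\Lambda=\frac{24}{\cos^2(q\vartheta)}\Bigl(\frac{1-\rho}2\Bigr)^{q/2}.
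\]
\end{lemma}

\begin{proof}
The variable $\zeta_t(x)^2\la\phi,\zeta_t\ra^{q-2}$ is a holomorphic function of the terminal values of two Green martingales, and it is bounded by $CS^q$. Hence its mean is $\bar\phi^{q-2}>0$.

Write $\la\phi,\zeta_t\ra^{q-2}=S^{q-2}we^{\pm\ii\psi}$, where $0\le\psi\le(2-q)\vartheta$ and $(1+\kappa^2)^{q/2-1}\le w\le1$. With $y=|\eta_t(x)|/\xi_t(x)$, the real part of our variable is at most $\xi_t(x)^2S^{q-2}wg(y)$, where
\begin{align*}
g(y)&=(1-\kappa^2y^2)\cos\psi+2\kappa y\sin\psi\\
&=y^2g(1)+(1-y^2)\cos\psi+2\kappa y(1-y)\sin\psi.
\end{align*}
Let $\chi=-\cos(q\vartheta)>0$. Since $q\vartheta\le2\vartheta-\psi<\pi$,
\[
g(1)=(1+\kappa^2)\cos(2\vartheta-\psi)\le-\chi(1+\kappa^2).
\]
Also $2\kappa y(1-y)\le\frac\chi2\kappa^2y^2+\frac2\chi(1-y^2)$. Thus $g(y)\le-\frac\chi2(1+\kappa^2)y^2+\frac3\chi(1-y^2)$, and
\[
0\le\E_{\one}\Bigl[S^{q-2}\Bigl(-\frac\chi2(1+\kappa^2)^{q/2}\eta_t(x)^2+\frac{12}\chi u_t(x)v_t(x)\Bigr)\Bigr].
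\]
As $1+\kappa^2=2/(1-\rho)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii),(iii)]
Let $\rho_d<\tilde\rho<\rho\le1$, and put $\beta_c(\rho)=(1+\rho)b_c(\rho)$. The monotonicity of $m_q(t)$ gives $\beta_c(\rho)\le\beta_c(\tilde\rho)$.

Conversely, use Corollary~\ref{c:comp}(d) with $q=q_d$, $a=0$, $f=\delta_0$ and $g=\one$. Let $S=\la\xi_s,\tilde\xi_{t-s}\ra$. Then
\[
c_0S^{q-2}\le\Re\Phi''(\Pi)\le S^{q-2},
\]
with $c_0=(1-\tilde\rho)/2$. If $\rho=1$, then $\Pi$ is real and we may take $c_0=1$. Condition on $Z_s$ and apply Lemma~\ref{l:imb} to $\tilde Z$. The integrand is then non-positive whenever $4c_0(\tilde\beta-\beta)\ge\beta\mu\Lambda(\tilde\rho)$. In that case $m_{q_d}(t)$ is no larger at $(\rho,b)$ than at $(\tilde\rho,\tilde b)$. Therefore
\[
\beta_c(\rho)\le\beta_c(\tilde\rho)\le\beta_c(\rho)\Bigl(1+\frac{\mu\Lambda(\tilde\rho)}{4c_0}\Bigr).
\]
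For $\rho=1$ we have $\mu=c_0=1$ and $\beta_c(1)=2b_*$, which gives (ii). In particular, $0<b_c<\infty$. For $\rho<1$ we get the local Lipschitz property. Surjectivity in (iii) follows from (i), which is proved next.
\end{proof}

\section{Proof of Theorem \ref{t:main}(i): The Logarithmic Law}\label{s:log}

Let $\rho_1=(1+\rho_d)/2$. On $[\rho_1,1]$ the claim follows from (ii). So let $\rho\in(\rho_d,\rho_1]$, and put $\epsilon=q_d-\alpha\asymp\rho-\rho_d$. \emph{From now on, constants depend only on $d$. In particular, they do not depend on $b$.} Fix $\lambda_0=\min\{\frac14,\frac12(\alpha(\rho_1)-1)\}$. All exponents $q$ below lie in $[\alpha-\lambda_0,2]$.

\subsection{Coexistence possible}
Put
\[
k_q(t)=\sum_x\E_{\delta_0}\xi_t(x)^q,\qquad S_q=\sup_t(1+t)^{(q-1)d/2}k_q(t).
\]
Since $H_q$ of a Green martingale is a martingale,
\begin{equation}\label{e:k}
k^\circ_q(t):=\sum_x\E_{\delta_0}R_q(Z_t(x))=\|p_t\|_q^q-\omega_qk_q(t).
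\end{equation}
In particular, $S_{\alpha-\lambda}\le C/\lambda$ for $0<\lambda\le\lambda_0$, whatever the rate.

\begin{lemma}[one step]\label{l:step}
There are $b_0>0$ and $C_1>1$ with the following property. If $\epsilon\le\lambda\le\lambda_0$ and $\lambda S^b_{q_d+\lambda}\le1$, then $\lambda'S^{b+b_0}_{q_d+\lambda'}\le1$ for $\lambda'=\lambda/C_1$.
\end{lemma}

\begin{proof}
Let $q=q_d+\lambda$ and $b'=b+b_0$. Use Corollary~\ref{c:comp}(d) with equal correlations, $a=0$, $f=\delta_0$ and $g=\delta_y$. In the term of site $x$, bound $\Re\Phi''(\Pi)$ by $(\xi(x)\tilde\xi(x))^{q-2}$. Summing over $y$ and using \eqref{e:R} gives
\[
k^{b'}_q\le k^b_q+Cb_0\,k_q^{\circ,b'}*k_q^{\circ,b},
\]
where the convolution is in time.

Let $w(t)=(1+t)^{-1-d\lambda/2}$, so that $w*w\le Cw/\lambda$. Fix $T$, and let $S'=\sup_{t\le T}k_q^{b'}(t)/w(t)$, which is finite by \eqref{e:mom}. Since $\epsilon\le\lambda$, we have $|\omega_q|\le C\lambda$. By \eqref{e:k}, on $[0,T]$,
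\[
k_q^{\circ,b}\le Cw,\qquad k_q^{\circ,b'}\le C(1+\lambda S')w.
\]
Hence $\lambda S'\le1+Cb_0(1+\lambda S')$. Choose $b_0$ with $Cb_0=\frac12$, and let $T\to\infty$. This gives $S_q^{b'}\le3/\lambda$.

We also have $S^{b'}_{\alpha-\lambda}\le C/\lambda$, and $\log S_r$ is convex in $r$ by H\"older's inequality. So $S_r^{b'}\le C_1/\lambda$ for all $r\in[\alpha-\lambda,q]$. Take $r=q_d+\lambda/C_1$.
\end{proof}

At $b=0$ we have $S_q\le C$. Hence the hypothesis on $S$ in the lemma holds at $b=0$ for a small constant $\lambda=\lambda_1$. If $\epsilon$ is small, we can apply the lemma $j\ge c\log(1/\epsilon)$ times. We obtain $S_q<\infty$ at rate $b=jb_0$, for some $q>q_d$. By It\^o's formula,
\[
m_q\le1+Cb\int_0^\infty k_q(t)\,\dx t<\infty.
\]
So $b_c(\rho)\ge jb_0$. When $\epsilon$ is not small we use $b_c\ge b_*$. This proves the lower bound in (i).

\subsection{Coexistence impossible}
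We play two estimates against each other. The first says that moments are at most polynomial in $1/\epsilon$ well inside the coexistence phase. The second says that they are at least exponential in $b$.

\begin{proposition}\label{p:poly}
If $q\in(\alpha,2]$, $b>0$ and $m_q^{2b}<\infty$, then $m_q^b\le C(q-\alpha)^{-2}$.
\end{proposition}

\begin{proposition}\label{p:exp}
For all $b$, $m_\alpha^b\ge ce^{cb}$.
\end{proposition}

\begin{proof}[Proof of the upper bound in (i)]
Let $2b<b_c(\rho)$ and $q=\alpha+\epsilon/2$. By Proposition~\ref{p:bdd}, $m_q^{2b}<\infty$. So $ce^{cb}\le m_\alpha^b\le m_q^b\le C\epsilon^{-2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poly}]
Let $\tilde Z$ have rate $b$ and start from $\one$. For summable $\phi\ge0$ put $S=\la\phi,\tilde\xi_t\ra$. By H\"older's and Jensen's inequalities,
\[
m_q^b(t)=\E\tilde\xi_t(x)^q\le\E[\tilde\xi_t(x)^2S^{q-2}]^{q/2}\,\bigl(\bar\phi^qm_q^b(t)\bigr)^{1-q/2}.
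\]
Since $\tilde\xi^2=4\tilde u\tilde v+\tilde\eta^2$, Lemma~\ref{l:imb} now gives, for $\phi(x)>0$,
\[
\E[\tilde u_t(x)\tilde v_t(x)S^{q-2}]\ge\frac{\bar\phi^{q-2}m_q^b(t)}{4+\Lambda}.
\]
Let $Z$ have rate $2b$ and start from $\delta_0$. Then $\partial_sm_q^{2b}(s)\asymp b\,\E[\bar\xi_s^{q-2}\la u_s,v_s\ra]$. So Corollary~\ref{c:comp}(d) and the last bound, with $\phi=\xi_s$, yield
\[
m_q^{2b}(t)-m_q^b(t)\ge\frac c{4+\Lambda}\int_0^tm_q^b(t-s)\,\dx m_q^{2b}(s).
\]
Let $t\to\infty$. The left side is at most $m_q^{2b}-1$, and the integral tends to $m_q^b(m_q^{2b}-1)$. Since $m_q^{2b}>1$, we get $m_q^b\le C(4+\Lambda)\le C(q-\alpha)^{-2}$.
\end{proof}

We explain the idea behind Proposition~\ref{p:exp}. The derivative of $m_\alpha(T)$ in $b$ is at least of order $\log T$, provided that in Corollary~\ref{c:comp}(d) a single site dominates $\la\xi,\tilde\xi\ra$. At a given distance this fails only if \emph{both} independent processes lack a sharp peak. The squared probability of that event is summable over scales, and this drives an induction.

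We need three lemmas. Write $m(t)=m_\alpha(t)$.

\begin{lemma}\label{l:F}
For $0<\lambda\le\lambda_0$, $F_{\alpha-\lambda}(t)\le C(\lambda m(t))^{-3/4}$.
\end{lemma}

\begin{proof}
Let $q=\alpha-\lambda$. We first show that, for summable $Z$,
\begin{equation}\label{e:diag}
\E_ZR_q(\bar Z_t)\ge cF_q(t)R_q(\bar Z).
\end{equation}
If $\bar u=\bar v$, then $H_q(\bar Z)=\bar\xi^q$, and by \eqref{e:sub} the left side is at least $\bar\xi^qF_q(t)$. In general, the function
\[
\Psi=|\zeta|^q\sin\bigl(q(\vartheta-|\arg\zeta|)\bigr)
\]
is comparable to $R_q$, and $\Psi(\bar Z_s)$ is a martingale until $\bar u_s=\bar v_s$. Stop at that time or at $t$, whichever comes first. Since $F_q\le1$ is non-increasing, \eqref{e:diag} follows.

Start from $\delta_0$ and let $X=\sup_{s\le t}\bar\xi_s$. Apply \eqref{e:diag} when $\bar\xi$ first reaches $A\ge1$. At that time $R_q\asymp A^{-\lambda}h$, so
\[
\E[R_q(\bar Z_t);X\ge A]\ge cF_q(t)A^{-\lambda}\,\E[h(\bar Z_t);X\ge A].
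\]
Integrate against $A^{\lambda-1}\dx A$. Use $R_q\le Ch^{1-\lambda/\alpha}$, $\E h(\bar Z_t)=1$, and the inequalities of H\"older and Doob. The result is
\[
F_q(t)\,\E[h(\bar Z_t)\log X]\le C\lambda^{-1}\E[R_q(\bar Z_t)X^\lambda]\le C\lambda^{-1}m(t)^\lambda.
\]
With $\psi=\arg\zeta$, the function
\[
\Re(\zeta^\alpha\log\zeta)=h\log|\zeta|-|\zeta|^\alpha\psi\sin(\alpha\psi)
\]
has mean zero at $\bar Z_t$. Moreover, $\cos(\alpha\psi)+\psi\sin(\alpha\psi)\ge c$ on the wedge. Hence $m(t)\le C+C\E[h(\bar Z_t)\log X]$. Altogether, $F_q(t)\le C\lambda^{-\lambda}(\lambda m(t))^{\lambda-1}$. Since $\lambda\le\frac14$ and $F_q\le1$, the claim follows.
\end{proof}

The next lemma extends \eqref{e:flat} to arbitrary initial states.

\begin{lemma}\label{l:climb}
For $L\ge4$ there is $\varphi_1\ge p_L$ with $\|\varphi_1\|_1\le C$ and the following property. If $q\in[\alpha-\lambda_0,\alpha)$, $\la\xi,\varphi_1\ra\le1$ and $\la v,\varphi_1\ra\le\nu$, then
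\[
\E_ZR_q(Z_L(0))\le C\nu\bigl(F_q(\sqrt L)+L^{-c}\bigr).
\]
\end{lemma}

\begin{proof}
Let $r=\sqrt L$, $Z'=P_{L-r}Z$ and $\theta=P_LZ(0)$. Put
\[
\varphi_1(y)=p_L(y)+L^{1/4}\sum_xp_r(x)\,|p_{L-r}(y-x)-p_L(y)|.
\]
Then $\|\varphi_1\|_1\le C$, and
\[
\la|u'-\theta_1|,p_r\ra\le L^{-1/4},\qquad\la|v'-\theta_2|,p_r\ra\le\nu L^{-1/4}.
\]
By Corollary~\ref{c:comp}(c),
\begin{align*}
\E_ZR_q(Z_L(0))&=H_q(\theta)-\omega_q\E_Z\xi_L(0)^q\\
&\le\E_{\bth}R_q(Z_r(0))+\omega_q\bigl|\E_{Z'}\xi_r(0)^q-\E_{\bth}\xi_r(0)^q\bigr|.
\end{align*}
The first term is at most $C\nu F_q(r)$, by \eqref{e:flat}.

For the second, let $\tilde Z$ start from $\delta_0$, and put $U=\la u',\tilde\zeta_r\ra$ and $V=\la v',\tilde\xi_r-\ii\kappa\tilde\eta_r\ra$. Define $U_0,V_0$ in the same way from $\bth$. We have $\E U^q=\E U_0^q=\theta_1^q$. So Corollary~\ref{c:comp}(a) gives
\[
\E_{Z'}\xi_r(0)^q=\Re\E(U+V)^q=\theta_1^q+q\Re\E\Bigl[V\int_0^1(U+sV)^{q-1}\dx s\Bigr],
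\]
and likewise for $\bth$. The map $z\mapsto z^{q-1}$ is H\"older continuous of order $q-1$ on the wedge. With norms in $L^q$, the two expectations therefore differ by at most
\[
C\|V-V_0\|\,(\|U\|+\|V\|)^{q-1}+C\|V_0\|\,(\|U-U_0\|+\|V-V_0\|)^{q-1}.
\]
Now $\omega_q\E\tilde\xi_r(x)^q\le\E H_q(\tilde Z_r(x))=p_r(x)^q$. Hence $\|\la f,\tilde\zeta_r\ra\|\le C\omega_q^{-1/q}\la|f|,p_r\ra$ for real $f$. The difference is thus at most $C\omega_q^{-1}\nu L^{-(q-1)/4}$.
\end{proof}

By \eqref{e:R}, for $z,z'\in\R_+^2$ and $K,w>0$,
\begin{equation}\label{e:ratio}
h(z)\,1_{\{|z'|>K|z|\}}\le C(w/K)^{\alpha-1}h(z+z'/w).
\end{equation}
Let $n=2d+2$ and $A_L=\{y:L<|y|\le L^2\}$. Put
\[
e_L=\Bigl(\frac{\log L}{m(\sqrt L)}\Bigr)^{3/4}+L^{-c},
\]
with $c>0$ small.

\begin{lemma}[isolation]\label{l:iso}
For $L\ge C$ there is $\varphi\ge0$ with $\|\varphi\|_1\le C$ such that, whenever $\la\xi,\varphi\ra<\infty$,
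\[
\E_Z\bigl[h(Z_L(0));\ \xi_L(A_L)>L^{-n}\xi_L(0)\bigr]\le Ce_L\,h(\la Z,\varphi\ra).
\]
\end{lemma}

\begin{proof}
Let $\varphi_2(y)=(1+|y|)^{-d-1}$ and $\varphi=\varphi_1+P_L\varphi_2$. By scaling and symmetry, assume that $\la\xi,\varphi\ra=1$ and $\nu=\la v,\varphi\ra\le\frac12$. Then $h(\la Z,\varphi\ra)\asymp\nu$.

Let $M,N,Q$ be the Green martingales on $[0,L]$ with terminal values $Z_L(0)$, $Z_L(A_L)$ and $\la Z_L,\varphi_2\ra$. Then $|M_0|,|Q_0|\le1$ and $|N_0|\le CL^n$. Put $K_i=L^{n_i}$, where $n_1=n+1$, then $n_2$ is chosen large, and then $n_3$ is chosen larger. Let $\tau$ be the first time at which $|N|=K_1$, $|M|=K_2$ or $|Q|=K_3$, and $\tau=L$ if there is none.

Let $q_0=\alpha-\lambda_0>1$. For $Y\in\{M,Q\}$, the martingale $H_{q_0}(Y)$ shows that
\[
\E|Y_\tau|^{q_0}-|Y_0|^{q_0}\le R_{q_0}(Y_0)/\omega_{q_0}\le C\nu.
\]
By the formulas of Taylor and It\^o, it follows that
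\begin{equation}\label{e:hit}
\P(|Y_\tau|\ge K)\le C\nu K^{-q_0}\quad(K\ge2),\qquad\E[|Q|]_\tau\le C\nu K_3^2.
\end{equation}
We bound the contributions of four events to the expectation in the lemma.

\emph{No level is reached.} Let $\lambda=1/\log L$. Then $h(M_L)\le CK_2^\lambda R_{\alpha-\lambda}(M_L)$, and $K_2^\lambda=e^{n_2}$. By Lemmas~\ref{l:F} and \ref{l:climb}, the contribution is at most $C\nu e_L$.

\emph{$|N_\tau|=K_1$.} For $s\le L$ we have
\[
p_s(y)P_s1_{A_L}(y)\le Ce^{-c(L+|y|)},\qquad P_s\varphi_2(y)\ge cL^{-d/2}\varphi_2(y).
\]
So the covariation of either component of $M$ with $|N|$ is at most $Ce^{-cL}[|Q|]$. Both $h(M)$ and $|N|$ are martingales, and $|\nabla h|\le CK_2^{\alpha-1}$ up to time $\tau$. By \eqref{e:hit}, the contribution is at most
\[
K_1^{-1}\E[h(M_\tau)|N_\tau|]\le C\nu K_1^{-1}\bigl(L^n+K_2^{\alpha-1}K_3^2e^{-cL}\bigr)\le C\nu/L.
\]

\emph{$|M_\tau|=K_2$.} Use \eqref{e:ratio} with $K=L^{-n}$ and $w=K_1/K_2$. The process $h(M+N/w)$ is a martingale, and at time $\tau$ it is at most $(2K_2)^\alpha$. By \eqref{e:hit}, the contribution is at most
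\[
C(L^nw)^{\alpha-1}K_2^\alpha\,\nu K_2^{-q_0}=C\nu(L^nK_1)^{\alpha-1}K_2^{1-q_0}\le C\nu/L.
\]

\emph{$|Q_\tau|=K_3$.} The contribution is at most
\[
\E[h(M_\tau);|Q_\tau|=K_3]\le C\nu K_2^\alpha/K_3\le C\nu/L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
\emph{Step 1: a change of measure.} Let $b\le b'$. Let $Z$ have rate $b'$ and start from $\delta_0$, and let $\tilde Z$ have rate $b$ and start from $\one$. For $1\le t\le T/2$, weight the triple $(x,Z_t,\tilde Z_{T-t})$, $x\in\Z^d$, by
\[
h(Z_t(x))\,h(\tilde Z_{T-t}(x))/\|p_t\|_\alpha^\alpha .
\]
Since $\E h(Z_t(x))=p_t(x)^\alpha$ and $\E h(\tilde Z_{T-t}(x))=1$, this defines a probability measure $\Q$, which depends on $t$. Put
\[
X(y)=\frac{\xi_t(x+y)}{\xi_t(x)},\qquad\tilde X(y)=\frac{\tilde\xi_{T-t}(x+y)}{\tilde\xi_{T-t}(x)}.
\]
By translation invariance of $\tilde Z$, these are independent under $\Q$. Since $\alpha\le q_d$, we have $\|p_t\|_\alpha^\alpha\ge c/t$. Corollary~\ref{c:comp}(d), \eqref{e:pos} and \eqref{e:R} therefore give
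\begin{equation}\label{e:der}
m^{b'}(T)\ge c(b'-b)\int_1^{T/2}\Q\bigl[\la X,\tilde X\ra^{\alpha-2}\bigr]\frac{\dx t}t.
\end{equation}

\emph{Step 2: bounding $\la X,\tilde X\ra$.} For finite $A\subset\Z^d$, \eqref{e:ratio} with $w=|A|$ gives
\begin{equation}\label{e:crude}
\Q(X(A)>K)+\Q(\tilde X(A)>K)\le C(|A|/K)^{\alpha-1}.
\end{equation}
Here we used that $\sum_x\E h(Z_t(x)+Z_t(x+A)/|A|)\le2^\alpha\|p_t\|_\alpha^\alpha$, and its analogue for $\tilde Z$.

Let $E_L=\{X(A_L)>L^{-n}\}$, and define $\tilde E_L$ likewise. If $L\le t/2$, condition $L$ time units before the end and apply Lemma~\ref{l:iso}. We have $\|\varphi*p_{t-L}\|_\alpha\le C\|p_t\|_\alpha$, and the same for the reflected kernel. Also $m^{b'}\ge m^b$. Therefore
\[
\Q(E_L\cap\tilde E_L)=\Q(E_L)\,\Q(\tilde E_L)\le C(e^b_L)^2.
\]
If $L>t/2$, then $\Q(E_L)\le Ce^{-cL}$. Indeed, the sites $|x|\ge L/2$ carry weight at most $Ce^{-cL}$. For each remaining site, $p_t(x+A_L)\le w:=Ce^{-cL}$, and we apply \eqref{e:ratio} with this $w$ and $K=L^{-n}$.

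Put $L_j=L_0^{2^j}$ for $j\ge-1$. The ball $B_0=\{|y|\le L_0\}$ and the annuli $A_{L_j}$, $j\ge0$, partition $\Z^d$. Suppose that $X(B_0),\tilde X(B_0)\le K$, and that for every $j\ge0$:
\begin{itemize}
\item $X(A_{L_j})$ and $\tilde X(A_{L_j})$ are both at most $L_j^{2d+1}$;
\item $E_{L_j}\cap\tilde E_{L_j}$ does not occur.
\end{itemize}
Then $\la X,\tilde X\ra\le K^2+\sum_{j\ge0}L_j^{-1}\le K^2+1$. Choose the constant $L_0$ large, and then $K$ large. By \eqref{e:crude} and the bounds above,
\[
\Q\bigl(\la X,\tilde X\ra\le K^2+1\bigr)\ge\frac34-C\sum_{j\ge0:\,L_j\le t/2}\Bigl(\frac{\log L_j}{m^b(L_{j-1})}\Bigr)^{3/2}.
\]

\emph{Step 3: induction.} Let $a_j(b)=m^b(L_j)/\log L_j$. Take $T=L_J$ in \eqref{e:der}. By Step 2, there are $c_0,c_1>0$ such that, for every $J\ge-1$,
\begin{equation}\label{e:ind}
\sum_{i=-1}^{J-2}a_i(b)^{-3/2}\le c_0\quad\Longrightarrow\quad a_J(b')\ge c_1(b'-b)\ \text{ for all }b'\ge b.
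\end{equation}
Choose $D$ with $\sum_{k\ge1}(c_1Dk)^{-3/2}\le c_0$. We claim that
\[
a_J(b')\ge c_1\bigl(b'-D(J+2)\bigr)\qquad\text{for all }b'\ge D(J+2).
\]
Assume this for all indices $i<J$, and take $b=D(J+2)$. Then $a_i(b)\ge c_1D(J-i)$, so the hypothesis of \eqref{e:ind} holds. Its conclusion is the claim for $J$.

Consequently $m_\alpha^b\ge c_1D\,2^J\log L_0$ whenever $b\ge D(J+3)$. Together with $m_\alpha^b\ge1$, this proves the proposition and completes the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{BDE11}
\bibitem[BDE11]{BDE11} J.~Blath, L.~D\"oring and A.~Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39 (2011), 252--290.
\bibitem[CFG96]{CFG96} J.~T.~Cox, K.~Fleischmann and A.~Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields} 105 (1996), 513--528.
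\bibitem[CH06]{CH06} P.~Carmona and Y.~Hu. Strong disorder implies strong localization for directed polymers in a random environment. \emph{ALEA} 2 (2006), 217--229.
\bibitem[DM12]{DM12} L.~D\"oring and L.~Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. \emph{ALEA} 9 (2012), 1--51.
\bibitem[DM13]{DM13} L.~D\"oring and L.~Mytnik. Longtime behavior for mutually catalytic branching with negative correlations. In \emph{Advances in Superprocesses and Nonlinear PDEs}, Springer, 2013.
\bibitem[DP98]{DP98} D.~A.~Dawson and E.~A.~Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26 (1998), 1088--1138.
\bibitem[EF04]{EF04} A.~Etheridge and K.~Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} 114 (2004), 127--160.
\bibitem[GdH07]{GDH07} A.~Greven and F.~den Hollander. Phase transitions for the long-time behavior of interacting diffusions. \emph{Ann. Probab.} 35 (2007), 1250--1306.
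\bibitem[GM22]{GM22} P.~K.~Gl\"ode and L.~Mytnik. Longtime behavior of completely positively correlated Symbiotic Branching Model. arXiv:2209.09323.
\bibitem[JL24]{JL24} S.~Junk and H.~Lacoin. The tail distribution of the partition function for directed polymer in the weak disorder phase. arXiv:2405.04335.
\bibitem[JL25]{JL25} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
\bibitem[Jun22]{J22} S.~Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.
\bibitem[JX26]{JX26} L.~Ji and J.~Xiong. Coexistence for positively correlated symbiotic branching in transient dimensions. arXiv:2612.25852.
\bibitem[Myt98]{M98} L.~Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} 112 (1998), 245--253.
\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.
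\end{thebibliography}
\end{document}
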